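\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pen}{\circ \! |\! \circ}

\begin{document}

\title{Quenched Knots Do Not Shift the Adsorption Transition of Ring Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Madras's model of a ring polymer in the cubic lattice whose knot type is chosen at random in the bulk and then frozen while the polymer interacts with a plane. Madras proved that the critical attraction of this quenched model is finite and is at least the critical attraction of the annealed model, in which the knot may change. We prove that the two critical points are equal, for both penetrable and impenetrable planes. The same threshold holds for each knot type separately, apart from a set of knot types of exponentially small total probability, and it holds for the commonest knot type. The main step shows that summands can be removed from a typical knot, at a small positive density, with no first-order loss of entropy. This also shows that adding a fixed summand to a typical knot changes its number of embeddings by a factor tending to one. The existence of the quenched free energy above the critical point remains open.
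\end{abstract}

\section{Introduction}
\label{sec.intro}

This paper asks whether a ring polymer that cannot change its knot adsorbs at a different temperature from one that can. Our polymers are self-avoiding polygons in the simple cubic lattice. They interact with a plane, which may be \textit{impenetrable} or \textit{penetrable}. We give an overview here and leave the precise definitions to Section \ref{sec.models}.

In the \textit{annealed} model, an $N$-step polygon with $\sigma$ sites in the plane has weight $e^{\beta\sigma}$, whatever its knot type. There is a critical value $\beta_c$ above which a positive fraction of the sites lies in the plane \cite{HTW,So}. The knot in this model adapts itself to the surface, which a closed molecule cannot do without breaking a bond.

For this reason Madras \cite{Ma} introduced a \textit{quenched} model. One samples a polygon uniformly, records its knot type $K$, and then applies the weights $e^{\beta\sigma}$ only to polygons of type $K$. He proved that the resulting critical point satisfies
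\[
   \beta_c \;\leq\; \beta_c^Q \;<\; \infty .
\]
His upper bound is inversely proportional to the density of a particular trefoil pattern, and it gives no information near $\beta_c$. He also proved that the two models really differ: as $\beta\rightarrow\infty$, the fraction of sites in the plane tends to 1 in the annealed model but not in the quenched one.

For polymers with a quenched random sequence of monomers, equality of the two critical points depends on a critical exponent of the pure model; see for example \cite{AZ}. No such exponent is known rigorously for three-dimensional polygons. Simulations of polygons with fixed simple knots have detected no effect of the knot on the adsorption temperature \cite{MOS}. However, the knot of a uniformly chosen polygon has of order $N$ prime factors \cite{SSW}, so it imposes a much stronger constraint.

Our results are as follows.
\begin{itemize}
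\item For both kinds of surface, $\beta_c^Q=\beta_c$ (Theorem \ref{thm.main}).
\item The threshold is $\beta_c$ for individual knot types too, outside a set of exponentially small probability (Theorem \ref{thm.each}). This includes the commonest knot type (Corollary \ref{cor.common}).
\item Let $p_N(K)$ count the $N$-step polygons of type $K$. If $K$ is the knot of a random polygon and $J$ is fixed, then $p_N(K\sharp J)/p_N(K)\rightarrow 1$ in probability (Theorem \ref{thm.ratio}). For a \emph{fixed} $K$ and prime $J$, this ratio is instead expected to grow linearly in $N$ \cite{OTJW}.
\end{itemize}
We have not been able to prove that the quenched free energy exists for $\beta>\beta_c$, nor that every fixed knot has the growth constant of the unknot. Our proofs need neither statement.

The critical points agree because summands can be moved along a ring. For $\beta>\beta_c$ we find a knot $J$ and a length $m$ such that a chain of $m$-step adsorbed blocks, each of type $J$, has a larger free energy per step than the bulk. A typical knot has a positive density of summands $J$. We take $t$ of them out of the polygon, together with $tm$ steps, and rebuild them as an adsorbed chain. The gain is a fixed positive amount per block. The loss per block, beyond that due to the change of length, tends to zero with $t/N$. So a small positive value of $t/N$ gives a net gain.

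Several ingredients come from earlier work. Relocating summands to the surface is the idea of Proposition 6.1 of \cite{Ma}, where it is used to construct one polygon of each type. Here we must keep essentially all the entropy of that type. The observation that long concatenations have only polynomially many knot types is from the proof of Proposition 6.2 of \cite{Ma}. The exchange of two patterns is due to Kesten \cite{Ke}, its use as a resampling procedure appears in \cite{DGHM}, and knotted patterns are used in \cite{SSW}.

Section \ref{sec.models} defines the models and states the results. Section \ref{sec.remove} estimates the cost of removing or adding summands. Section \ref{sec.blocks} constructs the adsorbed chains. Section \ref{sec.crit} combines the two to locate the critical point, and Section \ref{sec.discussion} discusses what is left open.

\section{Lattice Models of Ring Polymer Adsorption}
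\label{sec.models}

\subsection{Polygons and knots}

Let $e^{(1)},e^{(2)},e^{(3)}$ be the unit vectors of $\mathbb{Z}^3$. A \textit{polygon} is an oriented nearest-neighbour cycle in $\mathbb{Z}^3$ with no repeated site. Its length $|\rho|$ is its number of sites. Lengths of polygons are always even, and limits in $N$ are taken along even integers.

Knot types are oriented, so that the connected sum $K\sharp J$ is well defined. We write $J^t$ for the sum of $t$ copies of $J$, and $0_1$ for the unknot. The connected sum is commutative and associative. By Schubert's unique factorization theorem \cite{Sch},
\begin{equation}
   \label{eq.cancel}
   K\sharp J\,=\,K'\sharp J \quad\hbox{implies}\quad K=K'.
\end{equation}
Let $p_N(K)$ be the number of $N$-step polygons of type $K$ modulo translation, and let $p_N=\sum_K p_N(K)$. Hammersley \cite{Ham} proved that
\begin{equation}
   \label{eq.mu}
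   \lim_{N\rightarrow\infty}p_N^{1/N}\;=\;\mu ,
\end{equation}
where $\mu$ is the growth constant of self-avoiding walks in $\mathbb{Z}^3$.

\begin{defi}
\label{def.negl}
A sequence $(\mathcal{E}_N)$ of sets of knot types is \emph{negligible} if
\[
   \limsup_{N\rightarrow\infty}\Big(\sum_{K\in\mathcal{E}_N}p_N(K)\Big)^{1/N}\;<\;\mu .
\]
\end{defi}
A finite union of negligible sequences is negligible, and finitely many of the sets $\mathcal{E}_N$ can be changed freely.

We shall use the standard way of \textit{joining} two polygons. Suppose that $\rho$ lies in $\{x_i\leq h\}$ and has a directed edge $(x,y)$ in the plane $x_i=h$. Suppose that $\rho'$ lies in $\{x_i\geq h+1\}$ and has the directed edge $(y+e^{(i)},x+e^{(i)})$. Replace these two edges by $(x,x+e^{(i)})$ and $(y+e^{(i)},y)$. This gives a polygon whose sites are those of $\rho$ and $\rho'$, and whose knot type is the sum of their types. If $i$ and $|\rho|$ are known, then the new polygon determines $h$, and hence it determines $\rho$ and $\rho'$.

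\subsection{The annealed model}

The surface is the plane $x_1=0$, and $\sigma(\rho)$ is the number of sites of $\rho$ in it. Let $\mathcal{R}_N^{\pen}$ be the set of $N$-step polygons containing the origin. Let $\mathcal{R}_N^+$ consist of those that lie in $\{x_1\geq 0\}$. Throughout the paper we fix $X\in\{+,\pen\}$ and omit it from most of the notation. Set
\[
   Z_N(\beta)\;=\;\sum_{\rho\in\mathcal{R}_N^X}e^{\beta\sigma(\rho)},
   \qquad
   \mathcal{F}(\beta)\;=\;\lim_{N\rightarrow\infty}\frac1N\log Z_N(\beta).
\]
The limit exists, and it is convex and nondecreasing. There is a $\beta_c\in[0,\infty)$ such that
\begin{equation}
   \label{eq.betac}
   \mathcal{F}(\beta)=\log\mu \ \hbox{ for }\beta\leq\beta_c,
   \qquad
   \mathcal{F}(\beta)>\log\mu \ \hbox{ for }\beta>\beta_c .
\end{equation}
These facts come from \cite{HTW,So}; see Section 2.3 of \cite{Ma} for both kinds of surface.

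\subsection{The quenched model}

Let $Z_N(\beta\,|\,K)$ be the part of the sum $Z_N(\beta)$ that comes from polygons of type $K$. Every translation class of $N$-step polygons has at least one and at most $N$ members in $\mathcal{R}_N^X$. Therefore
\begin{equation}
   \label{eq.Zp}
   p_N(K)\;\leq\;Z_N(0\,|\,K)\;\leq\;N\,p_N(K).
\end{equation}
In particular, if $(\mathcal{E}_N)$ is negligible, then the knot type of a uniform member of $\mathcal{R}_N^X$ lies in $\mathcal{E}_N$ with exponentially small probability.

When $p_N(K)>0$, define the relative free energy of the knot type $K$ by
\[
   \Delta_N(\beta\,|\,K)\;=\;\frac1N\log\frac{Z_N(\beta\,|\,K)}{Z_N(0\,|\,K)} .
\]
Its average over the quenched knot, and the quenched critical point, are
\begin{eqnarray*}
   \Delta_N^Q(\beta)&=&\sum_K\frac{Z_N(0\,|\,K)}{Z_N(0)}\,\Delta_N(\beta\,|\,K),\\
   \beta_c^Q&=&\sup\left\{\beta\,:\,\lim_{N\rightarrow\infty}\Delta_N^Q(\beta)=0\right\}.
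\end{eqnarray*}
In the notation of \cite{Ma}, $\Delta_N^Q(\beta)$ is $F_N^Q(\beta\,|\,\mathcal{R}^X)-F_N^Q(0\,|\,\mathcal{R}^X)$. Polygons in \cite{Ma} are unoriented, but this makes no difference. Forgetting orientations divides $Z_N(\beta\,|\,K)$ by 2 if $K$ is invertible and leaves it unchanged otherwise, so it does not affect $\Delta_N$.

The function $\Delta_N^Q$ is convex and vanishes at 0. Its derivative is $E_\beta^Q(\sigma)/N$, the expected fraction of sites in the surface in the quenched model. Propositions 2.8 and 2.9 of \cite{Ma} show that
\begin{equation}
   \label{eq.below}
   \lim_{N\rightarrow\infty}\Delta_N^Q(\beta)\;=\;0\qquad\hbox{for every }\beta\leq\beta_c .
\end{equation}
Our main result is the converse.

\begin{thm}
\label{thm.main}
For both the impenetrable and the penetrable surface,
\[
   \beta_c^Q\;=\;\beta_c .
\]
If $\beta>\beta_c$, then $\liminf_N\Delta_N^Q(\beta)>0$ and $\liminf_N E_\beta^Q(\sigma)/N>0$. If $\beta<\beta_c$, then $E_\beta^Q(\sigma)/N\rightarrow0$.
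\end{thm}

We deduce this from a statement about individual knot types.

\begin{thm}
\label{thm.each}
(a) Let $\beta>\beta_c$. There exist $c>0$ and a negligible sequence $(\mathcal{E}_N)$ such that $\Delta_N(\beta\,|\,K)\geq c$ whenever $p_N(K)>0$ and $K\notin\mathcal{E}_N$.
\\
(b) Let $0\leq\beta\leq\beta_c$ and $\epsilon>0$. The sets $\{K:\Delta_N(\beta\,|\,K)>\epsilon\}$ form a negligible sequence.
\end{thm}

\begin{cor}
\label{cor.common}
Let $(K_N)$ be any sequence of knot types such that $p_N(K_N)^{1/N}\rightarrow\mu$. Then $\Delta_N(\beta\,|\,K_N)\rightarrow0$ for $0\leq\beta\leq\beta_c$, and $\liminf_N\Delta_N(\beta\,|\,K_N)>0$ for $\beta>\beta_c$. This applies when $K_N$ is a commonest knot type of length $N$.
\end{cor}
\textbf{Proof:} For any negligible sequence $(\mathcal{E}_N)$, we have $K_N\notin\mathcal{E}_N$ for all large $N$. Now apply Theorem \ref{thm.each}, noting that $\Delta_N\geq0$ when $\beta\geq0$. The commonest knot type satisfies the hypothesis by Proposition 6.2 of \cite{Ma}.
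\hfill $\Box$

\medskip
The last result does not involve the surface.

\begin{thm}
\label{thm.ratio}
For every knot type $J$ and every $\epsilon>0$, there is a negligible sequence $(\mathcal{E}_N)$ such that
\[
   e^{-\epsilon}\;\leq\;\frac{p_N(K\sharp J)}{p_N(K)}\;\leq\;e^{\epsilon}
\]
whenever $p_N(K)>0$ and $K\notin\mathcal{E}_N$.
\end{thm}

Theorem \ref{thm.ratio} is proved in Section \ref{sec.ratio}. Theorems \ref{thm.main} and \ref{thm.each} are proved in Section \ref{sec.crit}.

\section{Removing summands from a typical knot}
\label{sec.remove}

The goal of this section is the following estimate.

\begin{prop}
\label{prop.remove}
Let $J$ be a knot type, let $m$ be such that $p_m(J)>0$, and let $\epsilon>0$. There exist $\eta>0$ and a negligible sequence $(\mathcal{E}_N)$ with the following property. If $p_N(K)>0$, $K\notin\mathcal{E}_N$, and $t$ is an integer with $1\leq t\leq\eta N$, then
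\\
(a) $K=K'\sharp J^t$ for a knot type $K'$ satisfying
\[
   p_{N-tm}(K')\;\geq\;\left(\mu^{-m}e^{-\epsilon}\right)^t p_N(K);
\]
(b) $p_{N+tm}(K\sharp J^t)\;\geq\;\left(\mu^{m}e^{-\epsilon}\right)^t p_N(K)$.
\end{prop}

The estimate is relative to $p_N(K)$. This matters because it is not known whether $p_N(K)=\mu^{N-o(N)}$ for a typical $K$.

\subsection{Plain and knotted cubes}

Fix $J$ and $m$ as in Proposition \ref{prop.remove}, and let $L=2m+1$. The \textit{grid cubes} are the sets $z+\{-m,\ldots,m\}^3$ with $z\in L\mathbb{Z}^3$. They partition $\mathbb{Z}^3$.

Let $U$ be the straight walk from $(-m,0,0)$ to $(m,0,0)$. We build a second walk $V$ with the same endpoints. Take an $m$-step polygon $\pi$ of type $J$. At a site of $\pi$ with smallest $x_3$ coordinate, at most one of the two incident edges is parallel to $e^{(3)}$. So $\pi$ has an edge in its lowest plane. (The same argument applies to every extreme coordinate plane of every polygon.) Rotate $\pi$ about the $x_3$-axis and translate it so that this edge is directed from $(1,0,1)$ to $(0,0,1)$. Let $V$ follow $U$ to the origin, step to $(0,0,1)$, follow $\pi$ round to $(1,0,1)$, step to $(1,0,0)$, and then follow the rest of $U$. This walk is self-avoiding, lies in $\{-m,\ldots,m\}^3$, and is $m$ steps longer than $U$.

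The grid cube centred at $z$ is \textit{plain} for a polygon $\omega$ if $\omega$ traverses $z+U$ in the given direction and has no other site in the cube. It is \textit{knotted} if the same holds with $z+V$. (We use this word even when $J=0_1$.) Let $u(\omega)$ and $v(\omega)$ be the numbers of plain and knotted cubes.

To \textit{switch} a plain or knotted cube is to replace $z+U$ by $z+V$, or the reverse. A switch produces another polygon, and it does not change the status of any other grid cube. The solid cube $z+[-m-\frac12,m+\frac12]^3$ meets the polygon in a single arc, which is unknotted in the plain case and has type $J$ in the knotted case. Hence switching a plain cube adds $m$ to the length and adds one summand $J$ to the knot type.

Let $\Omega_N$ be the set of $N$-step polygons modulo translations by $L\mathbb{Z}^3$, and let $\Omega_N[K]$ consist of those of type $K$. Then $u$ and $v$ are well defined on $\Omega_N$, and
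\begin{equation}
   \label{eq.Omega}
   |\Omega_N[K]|\;=\;L^3\,p_N(K).
\end{equation}
A \textit{switching class} is the set of all elements of $\bigcup_n\Omega_n$ that can be obtained from a given one by switches. The number $k=u+v$ is constant on a class, and the class has exactly $2^k$ elements. Indeed, suppose that a translation in $L\mathbb{Z}^3$ carries one choice of states for the $k$ cubes to another. Then it preserves the finite polygon in which all $k$ cubes are plain, so it is zero.

\subsection{Most polygons are balanced}

We use Kesten's Pattern Theorem in the following form (\cite{Ke}; Theorem 7.2.3 of \cite{MS}). Let $Q=\{0,\ldots,b\}^3$, and let $P$ be a self-avoiding walk in $Q$ between two corners of $Q$. Say that $(P,Q)$ \textit{occurs at} $y$ on a walk if the walk traverses $y+P$ and has no other site in $y+Q$. Then there is an $a_0>0$ such that the number of $n$-step self-avoiding walks from the origin with at most $a_0n$ occurrences of $(P,Q)$ has upper exponential growth rate strictly less than $\mu$.

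\begin{lem}
\label{lem.many}
There is an $a>0$ such that
\[
   \limsup_{N\rightarrow\infty}\left|\{\omega\in\Omega_N:\,u(\omega)<aN\}\right|^{1/N}\;<\;\mu .
\]
\end{lem}
\textbf{Proof:} For $b$ large, we can choose a walk $P$ from $(0,0,0)$ to $(b,b,b)$, using only the steps $e^{(1)},e^{(2)},e^{(3)}$, with the following property. For each pair $(i,j)$ of residues modulo $L$, the walk has a run of $3L$ consecutive steps $e^{(1)}$ on a line with $x_2\equiv i$ and $x_3\equiv j$, at distance more than $L$ from the boundary of $Q$.

Suppose that $(P,Q)$ occurs at $y$ on a polygon. One of the translated runs lies on a line with $x_2\equiv x_3\equiv0$. The interior of this run contains $z+U$ for some $z\in L\mathbb{Z}^3$, and the grid cube centred at $z$ lies in $y+Q$. Since $x_1$ is nondecreasing along $P$, no other part of $y+P$ enters this cube. So the cube is plain. A grid cube lies in at most $(b+1)^3$ translates of $Q$. Therefore $u(\omega)$ is at least $(b+1)^{-3}$ times the number of occurrences of $(P,Q)$ on $\omega$.

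Map $\omega\in\Omega_N$ to the $(N-1)$-step walk that starts at its lexicographically smallest site and follows its orientation, translated to start at the origin. This map is at most $L^3$-to-one. The walk visits every site of $\omega$, so each occurrence on the walk gives an occurrence on $\omega$. The Pattern Theorem now proves the lemma with $a=a_0/(2(b+1)^3)$.
\hfill $\Box$

\medskip
For $\zeta>0$, call $\omega\in\Omega_N$ \textit{$\zeta$-balanced} if
\begin{equation}
   \label{eq.balanced}
   u(\omega)\geq aN
   \qquad\hbox{and}\qquad
   e^{-\zeta}\mu^{-m}\;\leq\;\frac{v(\omega)}{u(\omega)}\;\leq\;e^{\zeta}\mu^{-m}.
\end{equation}

\begin{lem}
\label{lem.balanced}
Fix $\zeta>0$, and let $B_N$ be the number of elements of $\Omega_N$ that are not $\zeta$-balanced. Then $\limsup_N B_N^{1/N}<\mu$.
\end{lem}
\textbf{Proof:} By Lemma \ref{lem.many}, it is enough to bound the number $B_N'$ of elements that satisfy the first condition of (\ref{eq.balanced}) but not the second. Let $q=\mu^{-m}/(1+\mu^{-m})$. Choose $\xi>0$ so small that the second condition holds whenever $|v/(u+v)-q|\leq\xi$.

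Give each $\omega$ in $\bigcup_n\Omega_n$ the weight $\mu^{-|\omega|}$. Consider a switching class with $k\geq aN$ that meets $\Omega_N$. If we normalize the weights in this class, then its $k$ cubes are knotted independently, each with probability $q$. By Hoeffding's inequality, the elements with $|v/k-q|>\xi$ carry at most a fraction $2e^{-2\xi^2aN}$ of the weight of the class.

Each of the $k$ cubes contains at least $L$ sites of the polygon, so $k\leq N/L$. Hence every element of the class has length at most $N+mk\leq2N$. Different classes are disjoint, so summing over classes gives
\[
   B_N'\,\mu^{-N}\;\leq\;2e^{-2\xi^2aN}\sum_{n\leq2N}L^3p_n\,\mu^{-n}.
\]
The last sum is $e^{o(N)}$ by Equation (\ref{eq.mu}). The lemma follows.
\hfill $\Box$

\subsection{The cost of removing or adding summands}

\textbf{Proof of Proposition \ref{prop.remove}:}
Let $\zeta=\epsilon/4$. Let $\mathcal{E}_N$ be the set of knot types $K$ with $p_N(K)>0$ such that the fraction of $\zeta$-balanced elements in $\Omega_N[K]$ is less than $e^{-\zeta}$. Then
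\[
   (1-e^{-\zeta})\sum_{K\in\mathcal{E}_N}|\Omega_N[K]|\;\leq\;B_N ,
\]
so $(\mathcal{E}_N)$ is negligible by Lemma \ref{lem.balanced}.

For a balanced element, both $u$ and $v$ are at least $ae^{-\zeta}\mu^{-m}N$. Let $\eta=(1-e^{-\zeta})ae^{-\zeta}\mu^{-m}$. If $t\leq\eta N$, then adding or subtracting $t$ changes each of $u$ and $v$ by a factor between $e^{-\zeta}$ and $e^{\zeta}$. Thus, by (\ref{eq.balanced}),
\begin{equation}
   \label{eq.ratios}
   \frac{v-t}{u+t}\;\geq\;e^{-3\zeta}\mu^{-m}
   \qquad\hbox{and}\qquad
   \frac{u-t}{v+t}\;\geq\;e^{-3\zeta}\mu^{m}.
\end{equation}

Now let $p_N(K)>0$, $K\notin\mathcal{E}_N$, and $1\leq t\leq\eta N$. Switching $t$ knotted cubes of a balanced $\omega\in\Omega_N[K]$ gives a polygon $\omega'$ of length $N-tm$ whose type $K'$ satisfies $K=K'\sharp J^t$. By Equation (\ref{eq.cancel}), $K'$ depends neither on $\omega$ nor on the chosen cubes.

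Each balanced $\omega$ gives $\binom{v(\omega)}{t}$ different elements $\omega'$ of $\Omega_{N-tm}[K']$. Each of these has $u(\omega')=u(\omega)+t$. A given $\omega'$ arises from at most $\binom{u(\omega')}{t}$ elements $\omega$. Sum the quantity $1/\binom{u(\omega')}{t}$ over all such pairs $(\omega,\omega')$. This yields
\begin{eqnarray*}
   |\Omega_{N-tm}[K']|
   &\geq&\sum_{\omega}\binom{v(\omega)}{t}\bigg/\binom{u(\omega)+t}{t}
   \;\;\geq\;\;\sum_{\omega}\left(\frac{v(\omega)-t}{u(\omega)+t}\right)^t\\
   &\geq&e^{-\zeta}\,|\Omega_N[K]|\,\left(e^{-3\zeta}\mu^{-m}\right)^t ,
\end{eqnarray*}
where the sums are over the balanced elements of $\Omega_N[K]$. Since $t\geq1$ and $4\zeta=\epsilon$, Equation (\ref{eq.Omega}) gives part (a).

For part (b), switch $t$ plain cubes instead. The resulting polygons lie in $\Omega_{N+tm}[K\sharp J^t]$. The same count applies with $u$ and $v$ interchanged, and we use the second inequality of (\ref{eq.ratios}).
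\hfill $\Box$

\subsection{The ratio theorem}
\label{sec.ratio}

\textbf{Proof of Theorem \ref{thm.ratio}:}
Choose $m$ with $p_m(J)>0$. A rectangle shows that $p_m(0_1)>0$ too. Apply Proposition \ref{prop.remove}, with $\epsilon/2$ in place of $\epsilon$, to the pairs $(J,m)$ and $(0_1,m)$. Let $(\mathcal{D}_N)$ be the union of the two negligible sequences. We take $N$ large enough that $t=1$ is allowed in both applications, at lengths $N$ and $N-m$.

Let $p_N(K)>0$. If $K\notin\mathcal{D}_N$, then part (a) for the unknot gives
\begin{equation}
   \label{eq.r1}
   p_{N-m}(K)\;\geq\;\mu^{-m}e^{-\epsilon/2}\,p_N(K).
\end{equation}
If also $K\notin\mathcal{D}_{N-m}$, then part (b) for $J$ gives
\begin{equation}
   \label{eq.r2}
   p_N(K\sharp J)\;\geq\;\mu^{m}e^{-\epsilon/2}\,p_{N-m}(K)\;\geq\;e^{-\epsilon}\,p_N(K).
\end{equation}
If in addition $K\sharp J\notin\mathcal{D}_N$, then part (b) for the unknot and part (a) for $J$ give
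\[
   p_N(K)\;\geq\;\mu^{m}e^{-\epsilon/2}\,p_{N-m}(K)\;\geq\;e^{-\epsilon}\,p_N(K\sharp J).
\]

Let $\mathcal{E}_N$ be the set of $K$ for which one of the three conditions fails. Split $\mathcal{E}_N$ according to the first condition that fails. By (\ref{eq.r1}), (\ref{eq.r2}), and the injectivity of $K\mapsto K\sharp J$,
\[
   \sum_{K\in\mathcal{E}_N}p_N(K)\;\leq\;(1+e^{\epsilon})\sum_{K\in\mathcal{D}_N}p_N(K)
   \;+\;\mu^me^{\epsilon/2}\sum_{K\in\mathcal{D}_{N-m}}p_{N-m}(K).
\]
Hence $(\mathcal{E}_N)$ is negligible.
\hfill $\Box$

\section{Adsorbed polygons with a prescribed knot type}
\label{sec.blocks}

We next show that, everywhere in the annealed adsorbed phase, the powers of a single knot already do better than the whole bulk ensemble.

\begin{prop}
\label{prop.blocks}
Let $\beta>\beta_c$. There exist a knot type $J$, an even integer $m$, and $\delta>0$ such that
\[
   Z_{tm}(\beta\,|\,J^t)\;\geq\;\left(\mu e^{\delta}\right)^{tm}
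   \qquad\hbox{for every }t\geq1 .
\]
In particular, $p_m(J)>0$.
\end{prop}
\textbf{Proof:} Let $\mathcal{S}_n$ be the set $\mathcal{R}_n^X$ modulo translations parallel to the surface. For $A\subseteq\mathcal{S}_n$, write $W(A)=\sum_{\rho\in A}e^{\beta\sigma(\rho)}$. Each element of $\mathcal{S}_n$ has between 1 and $n$ representatives in $\mathcal{R}_n^X$. Hence $W(\mathcal{S}_n)\geq Z_n(\beta)/n$, and $Z_n(\beta\,|\,K)\geq W(A)$ whenever all elements of $A$ have type $K$.

\smallskip
(\textit{i}) We first select polygons whose ends match. For each $\rho\in\mathcal{S}_n$, choose a \textit{left edge} in the plane where $x_2$ is smallest and a \textit{right edge} in the plane where $x_2$ is largest. If the two planes coincide, choose two different edges. The \textit{label} of a directed edge $(x,y)$ is the pair $(x_1,\,y-x)$. A left or right edge has at most $4(2n+1)$ possible labels. So there is a set $A\subseteq\mathcal{S}_n$, on which both the left label and the right label are constant, such that
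\[
   W(A)\;\geq\;\frac{Z_n(\beta)}{16\,n\,(2n+1)^2}.
\]
By Equation (\ref{eq.betac}), we can fix $n$ so that $W(A)>\mu^n$. Define $\delta>0$ by
\[
   W(A)\;=\;\left(\mu e^{2\delta}\right)^n .
\]

(\textit{ii}) Next we join these polygons into chains. Let $\rho^*$ be obtained from $\rho$ by the reflection $x_2\mapsto-x_2$ followed by reversal of the orientation. We take the left edge of $\rho^*$ to be the image of the right edge of $\rho$, and vice versa. These edges are perpendicular to $e^{(2)}$, so the reflection preserves their labels, and the reversal then interchanges their endpoints.

Consequently, for any $\rho,\rho'\in A$, a translation parallel to the surface puts the left edge of $(\rho')^*$ in position to be joined to the right edge of $\rho$. In the same way, the left edge of $\rho'$ can be joined to the right edge of $\rho^*$. So for any $(\rho_1,\ldots,\rho_{2s})\in A^{2s}$ we can join
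\[
   \rho_1,\ \rho_2^*,\ \rho_3,\ \rho_4^*,\ \ldots,\ \rho_{2s}^*
\]
in this order along the $x_2$ direction. This defines a one-to-one map from $A^{2s}$ to $\mathcal{S}_{2sn}$. The resulting chain has $\sum_j\sigma(\rho_j)$ sites in the surface, and its knot type is the sum of the types of its $2s$ pieces. The total weight of all the chains is $W(A)^{2s}$.

\smallskip
(\textit{iii}) Finally we fix the knot type. Let $r$ be the number of knot types that occur among the polygons $\rho$ and $\rho^*$ with $\rho\in A$. The type of a chain depends only on how many of its pieces have each of these $r$ types. So the chains have at most $(2s+1)^r$ different types. Fix $s$ such that $(2s+1)^r\leq e^{2sn\delta}$, and let $m=2sn$. Then there exist a knot type $J$ and a set $G\subseteq A^{2s}$ whose chains all have type $J$ and have total weight at least
\[
   W(A)^{2s}\,(2s+1)^{-r}\;\geq\;\left(\mu e^{\delta}\right)^m .
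\]
Now regard $G^t$ as a subset of $A^{2st}$. Its chains have length $tm$, knot type $J^t$, and total weight at least $(\mu e^{\delta})^{tm}$.
\hfill $\Box$

\section{The quenched critical point}
\label{sec.crit}

The following lemma attaches an arbitrary bulk polygon to an adsorbed one.

\begin{lem}
\label{lem.attach}
For all knot types $K_1,K_2$, all even $n_1,n_2\geq4$, and all real $\beta$,
\[
   Z_{n_1+n_2}(\beta\,|\,K_1\sharp K_2)\;\geq\;\frac14\,Z_{n_1}(\beta\,|\,K_1)\;p_{n_2}(K_2).
\]
\end{lem}
\textbf{Proof:} Let $\rho\in\mathcal{R}_{n_1}^X$ have type $K_1$, and let $h\geq0$ be its largest $x_1$ coordinate. Choose an edge of $\rho$ in the plane $x_1=h$. Let $\omega$ be an $n_2$-step polygon of type $K_2$, given modulo translation, and choose an edge of $\omega$ in the plane where its $x_1$ coordinate is smallest. Rotate $\omega$ about the $x_1$-axis through a multiple of $90^\circ$ so that the two chosen edges point in opposite directions. This preserves its knot type. Translate it into $\{x_1\geq h+1\}$ so that the two edges face each other, and join the polygons.

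The result is in $\mathcal{R}_{n_1+n_2}^X$, has type $K_1\sharp K_2$, and has exactly $\sigma(\rho)$ sites in the surface. It determines $\rho$ and the rotated copy of $\omega$, so it arises from at most four pairs $(\rho,\omega)$. Summing over pairs proves the lemma.
\hfill $\Box$

\medskip\noindent
\textbf{Proof of Theorem \ref{thm.each}:}
(a) Given $\beta>\beta_c$, take $J$, $m$, and $\delta$ from Proposition \ref{prop.blocks}. Apply Proposition \ref{prop.remove} to this $J$ and $m$, with $\epsilon=\delta m/2$, to obtain $\eta$ and $(\mathcal{E}_N)$. Let $N\geq1/\eta$ and $t=\lfloor\eta N\rfloor$.

Suppose that $p_N(K)>0$ and $K\notin\mathcal{E}_N$. Write $K=K'\sharp J^t$ as in Proposition \ref{prop.remove}(a). Then
\begin{align*}
   Z_N(\beta\,|\,K)
   &\;\geq\;\frac14\,Z_{tm}(\beta\,|\,J^t)\;p_{N-tm}(K')
      &&\hbox{(Lemma \ref{lem.attach})}\\
   &\;\geq\;\frac14\left(\mu e^{\delta}\right)^{tm}\left(\mu^{-m}e^{-\delta m/2}\right)^t p_N(K)
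      &&\hbox{(Props.\ \ref{prop.blocks} and \ref{prop.remove})}\\
   &\;\geq\;\frac{e^{\delta mt/2}}{4N}\,Z_N(0\,|\,K)
      &&\hbox{(Equation (\ref{eq.Zp})).}
\end{align*}
Therefore $\Delta_N(\beta\,|\,K)\geq\delta m\eta/4$ for all $N$ beyond some $N_0$ that does not depend on $K$. For $N\leq N_0$, enlarge $\mathcal{E}_N$ to contain every knot type. This proves (a) with $c=\delta m\eta/4$.

\smallskip\noindent
(b) Let $\mathcal{E}_N=\{K:\Delta_N(\beta\,|\,K)>\epsilon\}$. By Equation (\ref{eq.Zp}),
\[
   \sum_{K\in\mathcal{E}_N}p_N(K)\;\leq\;e^{-\epsilon N}\sum_{K\in\mathcal{E}_N}Z_N(\beta\,|\,K)
   \;\leq\;e^{-\epsilon N}Z_N(\beta).
\]
Since $\beta\leq\beta_c$, we have $Z_N(\beta)^{1/N}\rightarrow\mu$. So $(\mathcal{E}_N)$ is negligible.
\hfill $\Box$

\medskip\noindent
\textbf{Proof of Theorem \ref{thm.main}:}
Let $\beta>\beta_c$. Then $\beta>0$, so $\Delta_N(\beta\,|\,K)\geq0$ for every $K$. By Theorem \ref{thm.each}(a), we have $\Delta_N(\beta\,|\,K)\geq c$ with probability tending to 1. Hence $\liminf_N\Delta_N^Q(\beta)\geq c$. Together with Equation (\ref{eq.below}), this proves that $\beta_c^Q=\beta_c$.

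The statements about $\sigma$ follow from the convexity of $\Delta_N^Q$. For $\beta>\beta_c$ we have $E_\beta^Q(\sigma)/N\geq\Delta_N^Q(\beta)/\beta$. For $\beta<\beta_c$ we have
\[
   0\;\leq\;\frac{E_\beta^Q(\sigma)}{N}\;\leq\;\frac{\Delta_N^Q(\beta_c)-\Delta_N^Q(\beta)}{\beta_c-\beta},
\]
and the right side tends to 0 by Equation (\ref{eq.below}).
\hfill $\Box$

\section{Discussion}
\label{sec.discussion}

We have shown that freezing the knot of a ring polymer leaves its adsorption threshold unchanged, although it does change the behaviour at strong attraction (Theorem 2.6 of \cite{Ma}). Every bound on the annealed critical point now applies to the quenched one. For example, $\beta_c^Q\leq\log(\mu/\mu_2)$, where $\mu_2$ is the growth constant of self-avoiding walks in the square lattice (Proposition 3.3 of \cite{Ma}).

The proof depends on the commutativity of the connected sum. The summands that favour adsorption may be extremely rare, but they can all be collected in one part of the ring. The rare favourable pieces of a quenched tree or comb cannot be moved past one another. Our argument therefore says nothing about the corresponding question in \cite{Ma} for branched polymers.

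Several questions about rings remain open. We do not know that $\Delta_N^Q(\beta)$ converges for $\beta>\beta_c$, only that its lower limit is positive. Our constant $c$ depends on the density of a pattern whose size may grow as $\beta$ decreases to $\beta_c$, so it does not determine the order of the quenched transition. We also do not know whether the quenched and annealed relative free energies differ for every $\beta>\beta_c$.

Finally, Theorem \ref{thm.ratio} does not settle the conjecture that every fixed knot type has the growth constant of the unknot. A fixed knot type is negligible in the sense of Definition \ref{def.negl} \cite{SSW}, so the theorem does not apply to it. Our method removes only summands that are tied inside small cubes, and it is not known that a long polygon of fixed knot type usually has its knot in such a form.

\end{document}
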